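# A short proof of Wasserstein stability for the Enskog equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesen, Rüdiger and Sundar proved stability estimates, in a shifted Wasserstein distance, for measure solutions of the Enskog equation without angular cutoff. We give a short proof of these estimates for the whole range $\gamma\in(-d,2]$. We estimate the collision operator only on optimal Kantorovich potentials. One pointwise inequality then covers hard and soft potentials, with no cutoff of angles or collision rates. The proof also removes the position moments from the hypotheses, and all moments when $\gamma\le-1$.

## 1. Setting

Fix $d\ge3$, $T>0$ and $\gamma\in(-d,2]$. Points of $\mathbb R^{2d}$ are written $x=(r,v)$ and $y=(q,u)$, and $z=u-v$ is the relative velocity. The equation has three ingredients:

- a bounded Lipschitz function $\beta\ge0$ on $\mathbb R^d$;
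- a measure $Q$ on $(0,\pi]$ with $\int\theta\,Q(d\theta)<\infty$;
- a function $\sigma\ge0$ such that, for $a,b>0$,

$$
|\sigma(a)-\sigma(b)|\le c_\sigma|a^\gamma-b^\gamma|,\qquad
\sigma(a)\le c_\sigma\begin{cases}a^\gamma,&\gamma<0,\\ (1+a^2)^{\gamma/2},&\gamma\ge0.\end{cases}\tag{1}
$$

For a unit vector $e$, let $d\xi$ be surface measure on the unit sphere of $e^\perp$. Let $J_e$ be the image of $Q(d\theta)\,d\xi$ under
$$
(\theta,\xi)\mapsto\omega=\sin^2(\theta/2)\,e+\tfrac12\sin\theta\;\xi .
$$
We use only two properties of $J_e$. First, $\int|\omega|\,J_e(d\omega)$ is a finite constant, because $|\omega|=\sin(\theta/2)$. Second, every rotation $R$ maps $J_e$ to $J_{Re}$.

Write $z=|z|e$, with $e$ arbitrary if $z=0$, and set
$$
\mathcal L\phi(x,z)=\int\big[\phi(r,v+|z|\omega)-\phi(r,v)\big]\,J_e(d\omega),
$$
$$
\mathcal B\phi(x,y)=\sigma(|z|)\,\beta(r-q)\,\mathcal L\phi(x,z),\qquad
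\mathcal A\phi=v\cdot\nabla_r\phi+\mathcal B\phi .
$$
These are the operators of [FRS], written without coordinates on the sphere of $e^\perp$. The jump $|z|\omega$ is called $\alpha$ there. Since $\mathcal L\phi(x,0)=0$, we may put $\sigma(0)=0$.

A *weak solution* is a family $(\mu_t)_{t\in[0,T]}$ of probability measures on $\mathbb R^{2d}$ such that
$$
\int_0^T\big\langle |z|\sigma(|z|),\,\mu_t\otimes\mu_t\big\rangle\,dt<\infty\tag{2}
$$
and, for all $\phi\in C_c^\infty(\mathbb R^{2d})$ and $t\in[0,T]$,
$$
\langle\phi,\mu_t\rangle=\langle\phi,\mu_0\rangle+\int_0^t\langle\mathcal A\phi,\mu_s\otimes\mu_s\rangle\,ds.\tag{3}
$$
In [FRS], (3) is required for all $\phi\in C_b^1$, so their solutions are included.

Put
$$
\|x\|_t=|r-tv|+|v|,\qquad \psi^t(r,v)=\psi(r-tv,v).
$$
Then $\psi$ is 1-Lipschitz for $\|\cdot\|_0$ exactly when $\psi^t$ is 1-Lipschitz for $\|\cdot\|_t$. The *shifted Wasserstein distance* of [FRS] between two weak solutions is
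$$
w(t)=W_1^t(\mu_t,\nu_t)=\sup\big\{\langle\psi^t,\mu_t-\nu_t\rangle:\ \psi\text{ bounded and 1-Lipschitz for }\|\cdot\|_0\big\}.
$$
By truncation, the supremum is unchanged if we also allow unbounded $\psi$ for which the integrals exist. In particular $w(0)=W_1(\mu_0,\nu_0)$.

Finally, fix $\delta>0$ and set
$$
E=\sup_{t\le T}\big\langle e^{\delta|v|^{1+\gamma}},\mu_t+\nu_t\big\rangle\ge2,\qquad
\Lambda_t=\begin{cases}\displaystyle\sup_{u\in\mathbb R^d}\int|v-u|^\gamma\,(\mu_t+\nu_t)(dx),&\gamma<0,\\ 0,&\gamma\ge0.\end{cases}
$$
By (3), solutions are weakly continuous in time. So $t\mapsto\Lambda_t$ is lower semicontinuous, hence measurable. We write $\bar\Lambda=\sup_t\Lambda_t$.

Constants $C$ and $K$ depend only on $d,\gamma,c_\sigma,\beta,Q,T,\delta$. We put $0\log0=0$, and read an upper bound containing an infinite quantity as $+\infty$.

## 2. The known result and what is new

Let $g(a)=a(1+|\log a|)$ and
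$$
\mathcal C=\sup_{t\le T}\big\langle e^{\delta|v|^{1+\gamma}}+|r|^{1+\delta},\,\mu_t+\nu_t\big\rangle .
$$

**Theorem A** (Friesen, Rüdiger and Sundar [FRS, Theorems 2.4 and 2.5]). *Let $\beta\in C_c^1$ be symmetric. Let $\mu,\nu$ be weak solutions with $\mathcal C<\infty$ and $\Lambda_t<\infty$ for all $t$. Then, for $t\in[0,T]$:*

- *(a) if $\gamma\in[0,2]$, then $w(t)\le w(0)+K\mathcal C\int_0^tg(w(s))\,ds$;*
- *(b) if $\gamma\in(-1,0)$, then $w(t)\le w(0)+K\mathcal C\bar\Lambda\int_0^tg(w(s))\,ds$;*
- *(c) if $\gamma\in(-d,-1]$, then $w(t)\le w(0)\exp\big(K\int_0^t(1+\Lambda_s)\,ds\big)$.*

Their Theorem 2.7 states the resulting uniqueness and continuous dependence on initial data. We prove the following stronger statement, and deduce all three of their theorems from it in Section 5.

**Theorem 1.** *Let $\mu,\nu$ be weak solutions with $w(0)<\infty$ and $\Lambda_t<\infty$ for all $t$. Then, for $t\in[0,T]$:*

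*(i) if $\gamma\le-1$,*
$$
w(t)\le w(0)\exp\Big(K\int_0^t(1+\Lambda_s)\,ds\Big);
$$

*(ii) if $\gamma>-1$ and $E<\infty$,*
$$
w(t)\le w(0)+K\int_0^tw(s)\big(\Lambda_s+\log E+|\log w(s)|\big)\,ds .
$$

No position moment is assumed, part (i) needs no velocity moment, and the exponential moment enters (ii) only through its logarithm. The main contribution, however, is the proof.

**The earlier proof.** The only proof of Theorem A that I know is the one in [FRS]. It adapts the argument of Fournier and Mouhot [FM] for the homogeneous Boltzmann equation. That argument estimates the collision term for *every* 1-Lipschitz function $\phi$. This leaves the defect
$$
\|x-\tilde x\|_t-\big(\phi(x)-\phi(\tilde x)\big),
$$
multiplied by the collision rate, which is infinite without cutoff.

To control the defect, one cuts the angle at $\varepsilon$ and the rate at $N$, introduces an integrating factor, applies an auxiliary Gronwall lemma, and removes the two cutoffs in order. The argument uses a measurable reparametrisation of the angles from [FM] and extra moment assumptions. Five further lemmas in [FRS] then treat hard and soft potentials separately.

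**The present proof.** The growth of a maximum is governed by its maximisers (Lemma 3). For a maximiser, the defect vanishes almost everywhere under an optimal coupling. The cutoffs, the integrating factor and the auxiliary Gronwall argument are therefore unnecessary. What remains is one pointwise estimate for all $\gamma$ (Lemma 4), which needs no measurable selection. That estimate involves only the distance capped at 1. As a result, the position moments disappear and the tail estimate reduces to $\log a\le a$.

**Credit.** The shifted distance is from [FRS]. Lemma 3 is an envelope theorem in the tradition of Danskin [D] and Milgrom and Segal [MS]. Differentiating a Wasserstein distance by means of Kantorovich potentials is a known idea: Alfonsi, Corbetta and Jourdain [ACJ] justify it for Markov jump processes with bounded rates, under moment assumptions. The rotation in Lemma 4 is that of Tanaka [T] and [FM].

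None of these results is used as an input. Beyond basic real analysis, we use only the following textbook theorem.

**Kantorovich–Rubinstein duality** [V, Theorems 1.3 and 1.14]. *Let $c$ be a bounded continuous metric on $\mathbb R^n$, and let $\mu,\nu$ be probability measures. There is a coupling $\Pi$ of $\mu$ and $\nu$ with*
$$
\int c\,d\Pi=\sup\big\{\langle\phi,\mu-\nu\rangle:\ \phi(x)-\phi(\tilde x)\le c(x,\tilde x)\text{ for all }x,\tilde x\big\}.
$$

## 3. Three lemmas

Since $\|(0,a)\|_t=(1+t)|a|$, every $\phi$ that is 1-Lipschitz for $\|\cdot\|_t$ satisfies
$$
|\phi(r,v+|z|\omega)-\phi(r,v)|\le C|z||\omega|,\qquad\text{and so}\qquad|\mathcal L\phi(x,z)|\le C|z|.\tag{4}
$$

The first lemma is the usual integration along free trajectories.

**Lemma 2.** *If $\mu$ is a weak solution and $\psi$ is bounded and Lipschitz, then*
$$
\langle\psi^t,\mu_t\rangle=\langle\psi,\mu_0\rangle+\int_0^t\langle\mathcal B\psi^s,\mu_s\otimes\mu_s\rangle\,ds .
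$$

*Proof.* First let $\psi\in C_c^\infty$, and put $\dot\psi^\tau=\partial_\tau\psi^\tau=-v\cdot\nabla_r\psi^\tau$. Apply (3) to $\dot\psi^\tau$ between times $\tau$ and $t$, and integrate over $\tau\in[0,t]$. The functions $|\mathcal A\dot\psi^\tau|$ are bounded by a fixed multiple of $1+|z|\sigma(|z|)$, so (2) and Fubini's theorem give
$$
\langle\psi^t-\psi,\mu_t\rangle=\int_0^t\langle\dot\psi^s,\mu_s\rangle\,ds+\int_0^t\langle\mathcal A(\psi^s-\psi),\mu_s\otimes\mu_s\rangle\,ds .
$$
Add (3) for $\psi$, and use $\dot\psi^s+\mathcal A\psi^s=\mathcal B\psi^s$.

A bounded Lipschitz $\psi$ is a pointwise limit of $C_c^\infty$ functions that are uniformly bounded and uniformly Lipschitz. The identity passes to the limit by dominated convergence, using (2) and (4). ∎

**Lemma 3** (growth of a maximum). *Let $\mathcal K$ be a compact metric space. Let $F_0$ and $G_s$, $s\in[0,T]$, be continuous functions on $\mathcal K$. Assume that $G_s(k)$ is measurable in $s$ and that $|G_s(k)|\le m(s)$ with $m\in L^1(0,T)$. Put $F_t=F_0+\int_0^tG_s\,ds$. Suppose that $\Phi\ge0$ is measurable and that $G_s(k)\le\Phi(s)$ whenever $k$ maximises $F_s$. Then*
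$$
\max F_t\le\max F_0+\int_0^t\Phi(s)\,ds .
$$

*Proof.* Each $F_s$ is continuous, so it has a maximiser $k_s$. For $a<b$,
$$
\max F_b-\max F_a\le F_b(k_b)-F_a(k_b)=\int_a^bG_s(k_b)\,ds .
$$
Cut $(0,t]$ into $n$ equal intervals $(a,b]$, and let $s_n$ be the right endpoint of the one containing $s$. Summing over the intervals gives
$$
\max F_t-\max F_0\le\int_0^tG_s(k_{s_n})\,ds .
$$
For fixed $s$, we have $F_{s_n}\to F_s$ uniformly, so every limit point of $(k_{s_n})$ maximises $F_s$. By compactness, $\limsup_nG_s(k_{s_n})\le\Phi(s)$. Since $G_s\le m(s)$, Fatou's lemma finishes the proof. ∎

For the last lemma, put $M(a)=1+a^\gamma+a^{1+\gamma}$ for $a>0$, and $M(0)=1$. For $0\le a\le b$, assumption (1) gives
$$
(1+a)\,\sigma(a)\le CM(a),\qquad a\,|\sigma(a)-\sigma(b)|\le C\big(M(a)+M(b)\big)(b-a).\tag{5}
$$
The second bound is trivial for $a=0$. For $a>0$ it follows from the mean value theorem, since $a\,s^{\gamma-1}\le s^\gamma\le a^\gamma+b^\gamma$ for $s\in[a,b]$.

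**Lemma 4** (collision estimate). *Let $t\in[0,T]$ and $L\ge1$, and put $\rho(x,\tilde x)=\min(\|x-\tilde x\|_t,1)$. Let $\phi$ be 1-Lipschitz for $\|\cdot\|_t$, and let $x,\tilde x$ satisfy*
$$
\phi(x)-\phi(\tilde x)=\min(\|x-\tilde x\|_t,L).\tag{6}
$$
*Then, for all $y,\tilde y$, with $z=u-v$ and $\tilde z=\tilde u-\tilde v$,*
$$
\mathcal B\phi(x,y)-\mathcal B\phi(\tilde x,\tilde y)\le C\big(M(|z|)+M(|\tilde z|)\big)\big(\rho(x,\tilde x)+\rho(y,\tilde y)\big).
$$
*The constant $C$ does not depend on $L$.*

*Proof.* Let $D=\rho(x,\tilde x)+\rho(y,\tilde y)$. If $D\ge1$, the claim follows from (4) and (5). So assume $D<1$. Then no cap is active, and
$$
\phi(x)-\phi(\tilde x)=\|x-\tilde x\|_t,\qquad|z-\tilde z|\le D,\qquad|\beta(r-q)-\beta(\tilde r-\tilde q)|\le CD .
$$
By the equality, for all $\alpha,\tilde\alpha\in\mathbb R^d$,
$$
\begin{aligned}
&\big[\phi(r,v+\alpha)-\phi(x)\big]-\big[\phi(\tilde r,\tilde v+\tilde\alpha)-\phi(\tilde x)\big]\\
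&\qquad\le\|x-\tilde x+(0,\alpha-\tilde\alpha)\|_t-\|x-\tilde x\|_t\le(1+T)\,|\alpha-\tilde\alpha|.
\end{aligned}\tag{7}
$$

Write $z=|z|e$ and $\tilde z=|\tilde z|\tilde e$. Let $P$ be a two-dimensional subspace containing $e$ and $\tilde e$. Let $R$ be the rotation that takes $e$ to $\tilde e$ and is the identity on $P^\perp$, and put $A=|z|I-|\tilde z|R$. On $P\cong\mathbb C$, the map $A$ is multiplication by a complex number of modulus $|Ae|=|z-\tilde z|$. On $P^\perp$ it is multiplication by $|z|-|\tilde z|$. Hence $|A\omega|\le D|\omega|$ for all $\omega$.

Take $\alpha=|z|\omega$ and $\tilde\alpha=|\tilde z|R\omega$ in (7), and integrate against $J_e(d\omega)$. Since $R$ maps $J_e$ to $J_{\tilde e}$, the numbers $\ell=\mathcal L\phi(x,z)$ and $\tilde\ell=\mathcal L\phi(\tilde x,\tilde z)$ satisfy
$$
\ell-\tilde\ell\le CD .
$$

We may assume $|z|\le|\tilde z|$, because exchanging $(x,y)$ with $(\tilde x,\tilde y)$ and $\phi$ with $-\phi$ changes neither the hypothesis nor the conclusion. Abbreviate $\sigma=\sigma(|z|)$ and $\beta=\beta(r-q)$, and likewise with tildes. Since $|\ell|\le C|z|$,
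$$
\begin{aligned}
\sigma\beta\ell-\tilde\sigma\tilde\beta\tilde\ell
&=\tilde\sigma\tilde\beta\,(\ell-\tilde\ell)+(\sigma-\tilde\sigma)\,\tilde\beta\ell+\sigma\,(\beta-\tilde\beta)\,\ell\\
&\le C\big(\tilde\sigma D+|z|\,|\sigma-\tilde\sigma|+|z|\,\sigma D\big).
\end{aligned}
$$
By (5), each of the three terms is at most $C\big(M(|z|)+M(|\tilde z|)\big)D$. ∎

## 4. Proof of Theorem 1

**Step 1: the distance as a maximum.** Fix $L\ge1$. Let $\mathcal K$ be the set of functions $\psi:\mathbb R^{2d}\to[0,L]$ that are 1-Lipschitz for $\|\cdot\|_0$. By the Arzelà–Ascoli theorem, $\mathcal K$ is a compact metrisable space under locally uniform convergence. Put
$$
F_t(\psi)=\langle\psi^t,\mu_t-\nu_t\rangle,\qquad
G_t(\psi)=\langle\mathcal B\psi^t,\,\mu_t\otimes\mu_t-\nu_t\otimes\nu_t\rangle .
$$
By (4),
$$
|G_t(\psi)|\le m(t):=C\big\langle|z|\sigma(|z|),\,\mu_t\otimes\mu_t+\nu_t\otimes\nu_t\big\rangle ,
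$$
and $m$ is integrable by (2). On the null set where $m(t)=\infty$, put $G_t=0$. Dominated convergence shows that $F_0$ and $G_t$ are continuous on $\mathcal K$, and Lemma 2 gives $F_t=F_0+\int_0^tG_s\,ds$. We are thus in the setting of Lemma 3.

By definition, $\max F_t$ increases to $w(t)$ as $L\to\infty$. Also $|\max F_t-\max F_s|\le\int_s^tm$ for $s\le t$ and every $L$, so $w$ is finite and continuous.

**Step 2: the derivative at a maximiser.** Fix $t$ with $m(t)<\infty$. Let $\psi$ maximise $F_t$, and put $\phi=\psi^t$.

Apply duality to the metric $c(x,\tilde x)=\min(\|x-\tilde x\|_t,L)$. Up to additive constants, the admissible functions are exactly the $\chi^t$ with $\chi\in\mathcal K$. So there is a coupling $\Pi$ of $\mu_t$ and $\nu_t$ with
$$
\int c\,d\Pi=\max F_t=\int\big(\phi(x)-\phi(\tilde x)\big)\,d\Pi .
$$
Since $\phi(x)-\phi(\tilde x)\le c(x,\tilde x)$ everywhere, (6) holds $\Pi$-almost everywhere. Since $\rho\le c$, we also have
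$$
\int\rho\,d\Pi\le w(t).\tag{8}
$$

Integrate Lemma 4 against $\Pi(dx,d\tilde x)\,\Pi(dy,d\tilde y)$. The left side gives $G_t(\psi)$. On the right, the terms containing $\rho(x,\tilde x)$ and $\rho(y,\tilde y)$ contribute equally, by symmetry. Therefore
$$
G_t(\psi)\le C\int\big(h(v)+h(\tilde v)\big)\,\rho(x,\tilde x)\,d\Pi,\qquad
h(v)=\int M(|u-v|)\,(\mu_t+\nu_t)(dy).\tag{9}
$$

**Step 3: bounding the weight.** If $\gamma\le-1$, then $M(a)\le2(1+a^\gamma)$, so $h\le C(1+\Lambda_t)$. By (8) and (9),
$$
G_t(\psi)\le\Phi(t):=K(1+\Lambda_t)\,w(t).
$$

Now let $\gamma>-1$, and put $p=1+\gamma>0$. Jensen's inequality gives
$$
\delta\,\langle|v|^p,\mu_t\rangle\le\log E,\tag{10}
$$
and the same holds for $\nu_t$. We have $M(|u-v|)\le C(1+|u|^p+|v|^p)+\mathbf 1_{\{\gamma<0\}}|u-v|^\gamma$ and $E\ge2$. Hence
$$
h(v)\le C\big(\Lambda_t+\log E+|v|^p\big).
$$

For any $\eta>0$, the inequality $\log a\le a$ with $a=\eta e^{\delta|v|^p}$ gives $\delta|v|^p\le\eta e^{\delta|v|^p}+|\log\eta|$. Using $\rho\le1$ for the first term and (8) for the second, we get
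$$
\delta\int\big(|v|^p+|\tilde v|^p\big)\rho\,d\Pi\le\eta E+2w(t)\,|\log\eta| .
$$
Take $\eta=w(t)/E$, or let $\eta\to0$ if $w(t)=0$. With (8) and (9), this yields
$$
G_t(\psi)\le\Phi(t):=K\,w(t)\big(\Lambda_t+\log E+|\log w(t)|\big).
$$

**Step 4: conclusion.** In both cases $\Phi$ does not depend on $L$. Lemma 3 gives $\max F_t\le w(0)+\int_0^t\Phi$, and letting $L\to\infty$ gives
$$
w(t)\le w(0)+\int_0^t\Phi(s)\,ds .
$$
For $\gamma>-1$ this is (ii). For $\gamma\le-1$, Gronwall's lemma gives (i). ∎

## 5. Recovering the theorems of Friesen, Rüdiger and Sundar

**Proof of Theorem A.** We may assume $w(0)<\infty$. Part (c) is Theorem 1(i). Part (a) follows from Theorem 1(ii), since $\Lambda_t=0$ and $2\le E\le\mathcal C$.

For (b), let $p=1+\gamma\in(0,1)$. The function $a\mapsto a^{\gamma/p}$ is convex and decreasing, so Jensen's inequality and (10) give
$$
\bar\Lambda\ge\langle|v|^\gamma,\mu_0\rangle\ge\langle|v|^p,\mu_0\rangle^{\gamma/p}\ge(\delta^{-1}\log E)^{\gamma/p}.
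$$
Hence
$$
\log2\le\log E=(\log E)^{1/p}(\log E)^{\gamma/p}\le CE\bar\Lambda .
$$
So each of $1$, $\Lambda_s$ and $\log E$ is at most $C\,\mathcal C\bar\Lambda$, and (b) follows from Theorem 1(ii). ∎

**Corollary 5** (uniqueness and continuous dependence). *Fix $B<\infty$. Consider pairs of weak solutions with $\bar\Lambda\le B$, and also $E\le B$ if $\gamma>-1$. Then $\sup_{t\le T}w(t)\to0$ as $w(0)\to0$, uniformly over such pairs. In particular, $\mu_0=\nu_0$ implies $\mu_t=\nu_t$ for all $t\le T$.*

*Proof.* For $\gamma\le-1$, use Theorem 1(i). For $\gamma>-1$ we use Osgood's argument. Put $K'=K(1+B+\log B)$, take $\eta>w(0)$, and let
$$
Y(t)=\eta+K'\int_0^tg(w(s))\,ds .
$$
Theorem 1(ii) gives $w\le Y$. Since $g$ is increasing, $Y'\le K'g(Y)$, and so
$$
\int_\eta^{Y(T)}\frac{da}{g(a)}\le K'T .
$$
The function $1/g$ is not integrable at $0$. Hence $\sup_tw(t)\le Y(T)\to0$ as $\eta\to0$, uniformly over the pairs considered. ∎

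This contains [FRS, Theorem 2.7]. That theorem assumes a bound on $\mathcal C+\bar\Lambda$ when $\gamma>-1$, and bounds on $\bar\Lambda$ and the second velocity moments when $\gamma\le-1$.
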